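\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Threefolds with pluricanonical section index 18]{A short proof of the birationality bound for 3-folds with pluricanonical section index 18}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\lsgeq}{\succcurlyeq}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
M. Chen proved that a minimal 3-fold of general type with pluricanonical section index $18$ has birational $m$-canonical map for every $m\geq 57$. We give a short proof, with no case distinctions, which also covers $m=56$. It uses one surface from the pencil $|18K|$ and two applications of adjunction and the Hodge index theorem.
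\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X$ be a minimal $n$-fold of general type over an algebraically closed field of characteristic $0$. Thus $X$ is projective, $\bQ$-factorial and terminal, and $K_X$ is nef and big. Write $P_m(X)=h^0(X,mK_X)$, and let $\varphi_m$ be the map defined by $|mK_X|$. The {\it canonical stability index} $r_s(X)$ is the least positive integer $r$ such that $\varphi_m$ is birational for every $m\geq r$. Its supremum in dimension $n$ is denoted by $r_n$. We recall that
\begin{itemize}
\item[$\diamond$] $r_1=3$, and $r_2=5$ (Bombieri \cite{Bom});
\item[$\diamond$] every $r_n$ is finite (Hacon--McKernan \cite{HM}, Takayama \cite{Tak}, Tsuji \cite{Tsu});
\item[$\diamond$] $r_3\leq 61$ (Chen--Chen \cite{EXPIII}), later improved to $r_3\leq 57$ (M. Chen \cite{Chen}).
\end{itemize}

The {\it pluricanonical section index} $\delta(X)$ is the least $m>0$ with $P_m(X)\geq 2$. For a 3-fold it is either at most $15$ or equal to $18$, by \cite{EXPIII}. The step from $61$ to $57$ is \cite[Theorem 1.1]{Chen}, which says that $\delta(X)=18$ implies $r_s(X)\leq 57$. We reprove that theorem in a slightly stronger form.

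\begin{thm}\label{main}
If $X$ is a minimal 3-fold of general type and $\delta(X)=18$, then $\varphi_m$ is birational for every $m\geq 56$.
\end{thm}

The smaller indices are treated in \cite{EXPIII}, so we obtain:

\begin{cor}\label{cor}
Every minimal 3-fold $X$ of general type has $r_s(X)\leq 56$.
\end{cor}

As in \cite[Theorem 6.1]{EXPIII} and \cite{Chen}, we start from the numerical invariants found by Chen--Chen and lift sections from a general moving surface $S$ in $|18K_X|$. The difficulty is to show that $K_X$ is positive enough on $S$. In \cite{Chen} this is handled by comparing $|18K_X|$ with $|24K_X|$ and $|36K_X|$, which leads to six cases. Here we argue as follows. If $(K_X^2\cdot S)$ were small, the Hodge index theorem would make $(K_X\cdot S^2)$ small too, and by adjunction $S$ could not be of general type. This gives $(K_X^2\cdot S)>\frac1{121}$. The same argument one dimension lower gives $(K_X\cdot C)>\frac1{14}$ for curves $C$ through very general points of $S$, and a Reider-type criterion finishes the proof. Beyond the invariants of $X$, we need no second pluricanonical map, no extension theorem for pluricanonical forms, and no results on surfaces with small $K^2$ and $p_g$.

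The tools themselves are known. Adjunction on a suitable model of a pencil is used by Chen--Hu--Jiang \cite[Proposition 3.1]{CHJ}. It appears together with the Hodge inequality \eqref{hodge3} in Yu \cite[Proposition 2.2]{Yu} and in Bie--Du--Yu \cite[Sections 4--5]{BDY}. The main theorem of the recent preprint \cite{BDY} is that $K_X^3\geq\frac1{420}$ for all minimal 3-folds of general type. It excludes $\delta(X)=18$ altogether, and so also implies Theorem \ref{main} and Corollary \ref{cor}. Its proof combines an extensive study of holomorphic 2-forms with computer calculations. We use no result from these three papers.
\medskip

Our notation is as follows:
\begin{itemize}
\item[$\diamond$] $\sim$ and $\sim_{\bQ}$ stand for linear and $\bQ$-linear equivalence;
\item[$\diamond$] $D\geq D'$ means that $D-D'$ is effective;
\item[$\diamond$] $|D|\lsgeq|D'|$ means that $|D|\supseteq|D'|+R$ for some effective divisor $R$.
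\end{itemize}

\section{\bf Preliminaries}

\subsection{Convention}
The numbers $\delta$ and $r_s$ can be computed on a nonsingular model and are unchanged by extension of the ground field, so we work over $\mathbb C$. A point is {\it very general} if it lies outside a suitable countable union of proper closed subsets. Curves are irreducible and reduced.

\subsection{Hodge index and adjunction}
On a nonsingular projective surface, a nef $\bQ$-divisor $H$ and an arbitrary $\bQ$-divisor $D$ satisfy
\begin{equation}\label{hodge2}
H^2\, D^2\leq (H\cdot D)^2.
\end{equation}
For $\bQ$-Cartier divisors on a normal projective 3-fold, again with $H$ nef,
\begin{equation}\label{hodge3}
H^3\,(H\cdot D^2)\leq (H^2\cdot D)^2.
\end{equation}
For ample $H$ this is \eqref{hodge2} on a resolution of a general member of a large multiple of $H$. The nef case follows by taking a limit.

We use adjunction in the following standard form.

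\begin{lem}\label{adj}
Let $S$ be a prime divisor on a $\bQ$-factorial terminal 3-fold $X$. Let $T$ be the minimal resolution of the normalization $\bar S$ of $S$, and let $\nu\colon T\to X$ be the induced morphism. Then
$$\nu^*(K_X+S)\sim_{\bQ}K_T+\Delta\quad\text{with}\quad\Delta\geq 0.$$
\end{lem}

\begin{proof}
Since $X$ is nonsingular outside a finite set, the pull-back of $K_X+S$ to $\bar S$ is $K_{\bar S}$ plus the conductor divisor, which is effective. So the formula holds with a $\bQ$-divisor $\Delta$ whose push-forward to $\bar S$ is effective. Over $\bar S$, the divisor $-\Delta$ is numerically equivalent to $K_T$, which is relatively nef because the resolution is minimal. The negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta\geq 0$.
\end{proof}

\subsection{Two known results}
The first is the numerical input, which is also the starting point of \cite{Chen}.

\begin{thm}[{Chen--Chen \cite[Theorem 5.1, Corollary 5.3 and the proof of Theorem 6.1]{EXPIII}}]\label{data}
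A minimal 3-fold $X$ of general type with $\delta(X)=18$ satisfies
$$K_X^3=\tfrac1{1170},\quad q(X)=0,\quad P_{18}(X)=2,\quad P_l(X)>0\ \text{ for all } l\geq 20.$$
\end{thm}

The second is a Reider-type criterion due to Langer \cite{Lan}, which refines one of Ma\c{s}ek \cite{Mas}; see also \cite[Theorem 2.3]{CCCJ}. For completeness we include a proof by Sakai's method (cf.\ \cite{Sak90,YZZ}). A reader who knows the criterion may go directly to Section 3.

\begin{lem}[Langer]\label{reider}
Let $M$ be a nef $\bQ$-divisor on a nonsingular projective surface $F$. Suppose that $M^2>8$ and that
$$(M\cdot C)>c:=\frac{4}{1+\sqrt{1-8/M^2}}$$
for every curve $C$ through a very general point. Then $|K_F+\roundup{M}|$ defines a birational map.
\end{lem}

\begin{proof}
It suffices to separate any two distinct very general points $p,q$, which we take outside $\Supp M$. Let $\mu\colon Y\to F$ blow them up, with exceptional divisor $E=E_p+E_q$. Put $A=\mu^*M-2E$ and $B=\roundup{A}-A$. Since $A^2>0$ and $(A\cdot\mu^*M)>0$, the divisor $A$ is big. Let $A=P+N$ be its Zariski decomposition.

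Choose a minimal integral divisor $G$ with
$$0\leq G\leq N+B,\qquad H^1(Y,K_Y+\roundup{A}-G)=0.$$
Such divisors exist: $\roundup{A}-\roundup{P}$ is one, because Kawamata--Viehweg vanishing on a surface needs no normal crossing assumption \cite{Sak84}. Every component $\Gamma$ of $G$ satisfies
\begin{equation}\label{min}
((\roundup{A}-G)\cdot\Gamma)\leq 0,
\end{equation}
since otherwise $H^1(\Gamma,\omega_\Gamma(\roundup{A}-G))=0$ and $G$ could be replaced by $G-\Gamma$. As $K_Y+\roundup{A}=\mu^*(K_F+\roundup{M})-E$, the vanishing separates $p$ and $q$ if $G$ is disjoint from $E$.

Suppose that $G$ meets $E$. Then a non-exceptional component of $G$ meets $E$, for otherwise \eqref{min} fails for $E_p$ or $E_q$. Let $D$ be the sum of the terms of $G-B$ with positive coefficient. Then $\Supp D=\Supp G$ and $D\leq N$. The divisor $D-(G-B)$ is effective and shares no component with $D$, so \eqref{min} gives $(A\cdot D)\leq D^2$.

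Write $D=\mu^*D_0-aE_p-bE_q$ and $d=(M\cdot D_0)$. The effective $\bQ$-divisor $D_0$ contains a curve through $p$ or $q$ with coefficient at least $1$, so $d>c$. By \eqref{hodge2} and $(A\cdot D)\leq D^2$,
$$d-d^2/M^2\leq d-D_0^2\leq(2a-a^2)+(2b-b^2)\leq 2.$$
Moreover $(A-2D)^2\geq A^2>0$ and $((A-2D)\cdot P)=P^2>0$, so $A-2D$ is big. Intersecting it with $\mu^*M$ gives $d\leq M^2/2$. But $x-x^2/M^2$ is strictly increasing for $x\leq M^2/2$ and equals $2$ at $x=c$. This contradicts $d>c$.
\end{proof}

\section{\bf Proof of the main theorem}

\subsection{General setting}
Let $X$ be a minimal 3-fold of general type with $\delta(X)=18$, and fix a Weil divisor $K_X$. Choose a resolution $\pi\colon X'\to X$ whose exceptional locus is a simple normal crossing divisor and on which the moving part of $|18K_{X'}|$ is free. Since $q(X)=0$ and $P_{18}(X)=2$, this moving part is $|F|$, where $F$ is a general fiber of a morphism $f\colon X'\to\bP^1$ with connected fibers. The surface $F$ is nonsingular and of general type.

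Put $S=\pi(F)$. Then
$$18K_X\sim S+Z,$$
where the fixed part $Z\geq 0$ does not contain $S$. Take $\nu\colon T\to X$ and $\Delta$ as in Lemma \ref{adj}, and set
$$L=\nu^*K_X.$$
This $\bQ$-divisor is nef, and it is big because $S$ is a general member of a pencil. We have $L^2=(K_X^2\cdot S)$. As $T$ is the minimal resolution, $\pi|_F$ factors through a birational morphism $\rho\colon F\to T$. In particular $T$ is of general type and $\pi^*(K_X)|_F=\rho^*L$.

\subsection{Two estimates on $T$}

\begin{prop}\label{est}
In the above setting:
\begin{itemize}
\item[(1)] $L^2>\frac1{121}$;
\item[(2)] $(L\cdot C)>\frac1{14}$ for every curve $C$ through a very general point of $T$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\sigma\colon T\to T_0$ be the contraction onto the minimal model. Since $K_{T_0}^2\geq1$ and $L$ is nef, \eqref{hodge2} gives
$$\sqrt{L^2}\leq(L\cdot\sigma^*K_{T_0})\leq(L\cdot K_T).$$
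On the other hand, Lemma \ref{adj} and \eqref{hodge3} give
$$(L\cdot K_T)\leq(K_X^2\cdot S)+(K_X\cdot S^2)\leq L^2+\frac{(L^2)^2}{K_X^3}.$$
Hence $x=\sqrt{L^2}>0$ satisfies
$$1\leq x+1170x^3.$$
For $x\leq\frac1{11}$ the right side is at most $\frac{1291}{1331}<1$. Thus $x>\frac1{11}$.

(2) By Lemma \ref{adj},
$$19L\sim_{\bQ}\nu^*(K_X+S+Z)\sim_{\bQ}K_T+\Delta+\nu^*Z.$$
The divisor $\Delta+\nu^*Z$ is effective and does not contain $C$. So $(K_T\cdot C)\leq19\xi$, where $\xi=(L\cdot C)\geq0$. By \eqref{hodge2} and (1), $C^2\leq121\xi^2$. A surface of general type is not covered by rational or elliptic curves, so $p_a(C)\geq2$. Therefore
$$2\leq(K_T\cdot C)+C^2\leq19\xi+121\xi^2.$$
For $0\leq\xi\leq\frac1{14}$ the right side is at most $\frac{387}{196}<2$. Thus $\xi>\frac1{14}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $m\geq56$. Put $n=m-19\geq37$ and $M=n\pi^*(K_X)|_F=n\rho^*L$. By Proposition \ref{est}(1),
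$$1-\frac8{M^2}>1-\frac{8\cdot121}{37^2}=\frac{401}{37^2}>\Big(\frac{20}{37}\Big)^2.$$
In particular $M^2>8$. If $C$ is a curve through a very general point of $F$, Proposition \ref{est}(2), applied to $\rho(C)$, gives
$$(M\cdot C)>\frac{37}{14}>\frac{4\cdot37}{57}=\frac4{1+\frac{20}{37}}>\frac4{1+\sqrt{1-8/M^2}}.$$
By Lemma \ref{reider}, $|K_F+\roundup{M}|$ defines a birational map.

Since $K_{X'}\geq\pi^*K_X$ and $|18K_{X'}|\lsgeq|F|$, we have
$$|mK_{X'}|\lsgeq|K_{X'}+\roundup{n\pi^*K_X}+F|.$$
The $\bQ$-divisor $n\pi^*K_X$ is nef and big. Its fractional part is exceptional, so it has simple normal crossing support. Kawamata--Viehweg vanishing \cite{Kaw,Vie} gives $H^1(X',K_{X'}+\roundup{n\pi^*K_X})=0$, whence
$$|K_{X'}+\roundup{n\pi^*K_X}+F|\big|_F=\big|K_F+\roundup{n\pi^*K_X}|_F\big|\lsgeq|K_F+\roundup{M}|.$$
Thus $|mK_{X'}|$ is birational on a general fiber of $f$. Finally $P_{m-18}(X)>0$ by Theorem \ref{data}, so $|mK_{X'}|\lsgeq|F|$, and $|mK_{X'}|$ separates distinct general fibers. Hence $\varphi_m$ is birational.
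\end{proof}

\begin{rem}
For the bound $57$, Proposition \ref{est}(1) is all that has to be added to the proof of \cite[Theorem 6.1]{EXPIII}. There one has $p_g(F)=1$, and hence $(\rho^*L\cdot C)\geq\frac2{19}$ for curves through very general points, by \cite[Lemmas 2.1 and 2.5]{EXPIII}. So Ma\c{s}ek's conditions $M^2>8$ and $(M\cdot C)\geq4$, which form the criterion used in \cite{EXPIII,Chen}, hold for $n\geq38$. Proposition \ref{est}(2) and Langer's constant let us dispense with those two lemmas and reach $m=56$.
\end{rem}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
By \cite[Theorems 1.2 and 1.4]{EXPIII}, either $\delta(X)\leq15$ or $\delta(X)=18$. In the first case \cite[Theorem 6.2]{EXPIII} states that $\varphi_m$ is birational for all $m\geq56$. The second case is Theorem \ref{main}.
\end{proof}

\end{document}
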